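\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\pa}[1]{\par\bigskip\refstepcounter{subsection}%
 \noindent\textsc{\thesubsection\ #1}\ ---\ }

\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}
\def\UU{\mathbb{U}}\def\VV{\mathbb{V}}\def\WW{\mathbb{W}}\def\LL{\mathbb{L}}
\def\cO{\mathcal{O}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}\def\cH{\mathcal{H}}\def\cT{\mathcal{T}}\def\cS{\mathcal{S}}
\def\new{\mathrm{new}}\def\tra{\mathrm{tra}}\def\An{A^\natural}
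\DeclareMathOperator{\FM}{FM}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}

\title{On the motives of surfaces with $p_g=q=2$\\ and maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Commelin and Penegini attached a Hodge-theoretic K3 partner to every surface $S$ with $p_g=q=2$ and surjective Albanese morphism. They related it to $S$ by an algebraic cycle when $S$ is a product-quotient. We construct such a cycle, and show that the Chow motive of $S$ is of abelian type, under a condition on $\pi_1(S)$. The condition holds on every connected component of the moduli space that contains a product-quotient. The same conclusions hold when $S$ has an involution with regular quotient. The proof is a Kuga--Satake construction for $\cD$-modules on the Albanese surface. We also prove the Tate and Mumford--Tate conjectures for all $S$ with $K_S^2\le6$ and for all the other known families, including Rito's surfaces with $K_S^2=7$.
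\end{abstract}

\section{Introduction}

\pa{}
Throughout, $S$ is a minimal smooth projective complex surface with $p_g=q=2$ whose Albanese morphism $\alpha\colon S\to A$ is onto. Such a surface is of general type. Write $H^2_\new\subset H^2(S,\QQ)$ for the orthogonal complement of $H^2(A,\QQ)$, and $T$ for its transcendental part. Commelin and Penegini \cite[Theorem~1.5]{CP} proved the following.
\begin{enumerate}
\item There are a K3 surface $X$ and a Hodge isometry $\iota\colon T\to H^2(X,\QQ)^\tra$. We call any such pair a \emph{K3 partner} of $S$.
\item If $S$ is a product-quotient surface, then an algebraic cycle identifies $T$ with the transcendental cohomology of a Kummer surface.
\item If $S$ deforms to a product-quotient surface, then $\iota$ is motivated in the sense of Andr\'e, and $S$ satisfies the Tate and Mumford--Tate conjectures.
\end{enumerate}
We take up the two questions that they leave open, and keep their labels.

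\pa{Question B.}
\emph{Is $\iota$ induced by an algebraic cycle on $S\times X$?}

Product-quotients often have positive codimension in moduli, and algebraic cycles are not known to deform. We construct the cycle without any explicit description of $S$.

Consider the function $L\mapsto h^1(S,L)$ on the characters of $\pi_1(A)=H_1(S,\ZZ)/\mathrm{tors}$. Its support is a finite union of translated subtori. Call $L\ne1$ \emph{exceptional} if $h^1(S,L)$ exceeds the sum of the generic values of $h^1$ on the positive-dimensional components through $L$. We answer question~B under either of the following conditions:
\begin{itemize}
\item[(a)] $S$ has an involution that acts as $-1$ on $H^1(S,\QQ)$;
\item[(b)] $S$ has no exceptional character.
\end{itemize}
Condition (b) depends only on $\pi_1(S)$.

The idea is the following. The twisted cohomology groups of $S$ give an orthogonal vector bundle on the space of rank one connections on $A$. We show that its spinor bundle is the Fourier--Mukai transform of a local system with finite monodromy on a curve in $A$. This curve carries the Kuga--Satake structure of $T$.

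\pa{Question C.}
\emph{Is $\iota$ motivated?}

We show that it is as soon as the period of $T$ moves in some family, and we give two criteria for the period to move. They apply to components that the method of \cite{CP} does not reach. Among these are the components of Rito's surfaces, for which Penegini and Pignatelli \cite{PPi} asked about the Mumford--Tate conjecture and showed that no quotient is a K3 surface.

The next theorem collects our results.

\begin{theorem}\label{main}
Let $S$ be as above, and let $(X,\iota)$ be any K3 partner of $S$.
\begin{enumerate}
\item If $S$ satisfies \textup{(a)} or \textup{(b)}, then $\iota$ is algebraic, and the Chow motive of $S$ is of abelian type, hence finite-dimensional. Condition \textup{(b)} holds for every $S$ in the same connected component of the Gieseker moduli space as a product-quotient surface, and in particular whenever $K_S^2\le5$.
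\item Suppose that the connected component of $S$ contains a surface as in point~\textup{1}, or a family on which the period map of $H^2_\new$ is not constant. Then $\iota$ is motivated. This applies to every $S$ with $K_S^2\le6$ and to Rito's surfaces.
\item The Tate and Mumford--Tate conjectures hold for the surfaces in point~\textup{2} and for the two rigid surfaces of Polizzi, Rito and Roulleau. Hence they hold for all the known families, listed in \S\ref{families}.
\end{enumerate}
\end{theorem}

We do not answer questions B and~C for every $S$. For instance, we leave question~B open for the surfaces of Alessandro--Catanese and of Rito, and question~C for the two rigid surfaces. A counterexample to the Tate or Mumford--Tate conjecture would have to be a new surface with $K_S^2\ge7$, with an exceptional character, and with $T$ constant under all deformations.

\pa{Related work.}
We use the Fourier--Mukai transform of Laumon and Rothstein \cite{La,Ro} and Schnell's structure theory \cite{Sch}. Viewing the transform as a principal bundle, and computing with characteristic classes and Adams operations for convolution, are ideas of Kr\"amer \cite{Kr}. A compactified transform also appears in \cite{Yun}. Kuga--Satake lifts of local systems were studied by Patrikis \cite{Pa}, and the line bundle in Proposition~\ref{criterion} goes back to Chen and Hacon \cite{CH}.

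On the K3 side we need the Kuga--Satake correspondence of $X$ to be algebraic. The preprint \cite{OAI} treats all K3 surfaces, but the case proved by Floccari \cite{Fl} suffices here. Our comparison of two Kuga--Satake correspondences is modelled on Varesco \cite{Va}. Theorem~\ref{moving} is a variant of Moonen's theorem for varieties with $h^{2,0}=1$ \cite{Mo}, and the use of a Noether--Lefschetz point in its proof is inspired by his argument.

\pa{Structure of this text.}
Section~\ref{sec-loc} isolates the local system on $A$ that carries $T$, and shows that (a) and~(b) make it symmetric. Section~\ref{sec-ks} contains the Kuga--Satake construction. Section~\ref{sec-alg} proves point~1 of Theorem~\ref{main}, and Section~\ref{sec-mot} proves points 2 and~3.

\section{On the local system of a surface with $p_g=q=2$}\label{sec-loc}

\pa{The known families.}\label{families}
We have $4\le K_S^2\le9$. The list in \cite[Table~1]{CP} now reads as follows.
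\begin{itemize}
\item $K_S^2=4$: one irreducible family, the double covers of principally polarised abelian surfaces branched in $|2\Theta|$ \cite{CMP}.
\item $K_S^2=5$: one irreducible family, the Chen--Hacon surfaces \cite{PP3,DJZ}.
\item $K_S^2=6$: three families with $\deg\alpha=2$ \cite{PP2}, one with $\deg\alpha=3$ \cite{AC}, and one with $\deg\alpha=4$ \cite{PP4}.
\item $K_S^2=7$: the mixed surfaces of \cite{PiPo}, and three families of Rito's surfaces \cite{PPi}.
\item $K_S^2=8$: surfaces isogenous to a product, and two rigid surfaces \cite{PRR}.
\end{itemize}
For $K_S^2\le6$ the list is complete, by \cite{CMP,DJZ}. The families with $K_S^2\le5$ and the family of \cite{PP4} contain product-quotients.

\pa{$\cD$-modules on $A$.}\label{facts}
Let $\An$ be the moduli space of rank one connections on $A$. It is an affine bundle of dimension $4$ over the dual surface $\hat A$. We identify regular holonomic modules with perverse sheaves, so cohomology lies in degrees $-2,\dots,2$. Convolution $M_1*M_2$ is the direct image of $M_1\boxtimes M_2$ under addition. We use the following results.
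\begin{enumerate}
\item There is an equivalence $\FM\colon D^b_{\rm coh}(\cD_A)\to D^b_{\rm coh}(\cO_{\An})$ that turns convolution into tensor product. The derived fibre of $\FM(M)$ at $L$ is $H^*(A,M\otimes L)$. The $\cO$-coherent modules correspond to sheaves of finite length placed in degree $2$ \cite{La,Ro}.
\item A simple holonomic module $M$ has $\chi(M)\ge0$. If $\chi(M)=0$ we call it \emph{negligible}. It is then either a rank one connection, or the twist by one of the pullback of a simple module with $\chi>0$ on a quotient elliptic curve. Accordingly, the support of $\FM(M)$ is a point or a surface \cite{Sch}.
\item Call $M$ \emph{clean} if it is a direct sum of simple holonomic modules with $\chi>0$. Then $H^{\pm2}(A,M\otimes L)=0$ for all $L$, and $H^{\pm1}(A,M\otimes L)=0$ outside a finite set. This set consists of torsion points if $M$ is of geometric origin. The complex $\FM(M)$ lies in degrees $0$ and $1$, and $\cH^0\FM(M)$ is reflexive \cite{Sch}.
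\item The decomposition and hard Lefschetz theorems hold for semisimple holonomic modules \cite{Mc}.
\item Holonomic modules, modulo those with negligible constituents, form a neutral Tannakian category under convolution \cite{KW,Kr}.
\end{enumerate}
For clean $M$ put $k_L(M)=h^{-1}(A,M\otimes L)=h^1(A,M\otimes L)$. Where $k_L(M)=0$, the transform of $M$ is a vector bundle $\cE(M)$ of rank $\chi(M)$. We allow ourselves to remove further finite sets from its domain.

\begin{lemma}\label{bundles}
Let $M_1,M_2$ be clean. Then $\Hom(M_1,M_2)=\Hom(\cE(M_1),\cE(M_2))$, and
\[
 M_1*M_2=M_{12}\oplus\bigoplus_L H^{-1}(A,M_1\otimes L)\otimes H^{-1}(A,M_2\otimes L)\otimes L^{-1}
\]
with $M_{12}$ clean. So the bundles $\cE(M)$ are stable under tensor products and direct summands.
\end{lemma}

\begin{proof}
The sheaf $\cH^0\FM(M_1)$ is the transform of an extension $M_1'$ of $M_1$ by an $\cO$-coherent submodule. By reflexivity, a map of bundles extends to a map $\FM(M_1')\to\FM(M_2)$. The resulting map $M_1'\to M_2$ kills that submodule, since $M_2$ is clean. This proves surjectivity. Injectivity holds because a nonzero clean module has $\chi>0$.

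The complex $M_1*M_2$ is a sum of shifted simple modules, and its transform is a vector bundle off a finite set. So each summand is either clean and unshifted, or a shifted rank one connection. All twisted cohomology lies in degrees $-2,\dots,2$. Hence the rank one connections are unshifted too, and their multiplicities are read off from $H^{-2}$.
\end{proof}

\pa{}\label{hodge}
Let $\UU$ be an irreducible local system with finite monodromy group $G$ on a dense open subset of $A$. Choose a smooth projective equivariant model $\tilde\alpha\colon\tilde S\to A$ of its Galois cover, and write $\UU=(\tilde\alpha_*\CC\otimes W)^G$. By the decomposition theorem, $(R\tilde\alpha_*\CC[2]\otimes W)^G$ is the sum of $\IC(\UU)$ and of skyscrapers that come from contracted curves.

Put $\cF(\UU)=(\tilde\alpha_*\omega_{\tilde S}\otimes W)^G$. For unitary $L$, Hodge theory on $\tilde S$ identifies $H^i(A,\cF(\UU)\otimes L)$ with the $(2,i)$-part of $H^i(A,\IC(\UU)\otimes L)$.

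\begin{proposition}\label{unique}
Exactly one irreducible summand $\VV$ of the generic local system $\alpha_*\CC$ is not negligible. It has multiplicity one and is defined over $\QQ$. Put $P=\IC(\VV)$, $\cF=\cF(\VV)$ and $H=H^0(A,P)$. Then $\chi(\cF)=1$, $k_1(P)=0$ and $T_\CC\subset H\subset H^2_\new\otimes\CC$.
\end{proposition}

\begin{proof}
If $\IC(\UU)$ is negligible, then $\chi(\cF(\UU))=0$ by \S\ref{hodge}. Otherwise the ordinary Fourier--Mukai transform of $\cF(\UU)$ is locally a two-term complex of vector bundles on $\hat A$, whose differential is surjective off a finite set. Its derived dual is then a torsion-free sheaf. This sheaf is nonzero, so its rank $\chi(\cF(\UU))$ is positive.

The sum of the numbers $\chi(\cF(\UU))$ over all summands is $\chi(\omega_S)=1$. This gives uniqueness, multiplicity one and $\chi(\cF)=1$. Rationality follows because $\chi(\IC(\UU))$ is invariant under $\mathrm{Aut}(\CC)$. Thus $H$ is the complexification of a Hodge substructure of $H^2_\new$. Its $(2,0)$-part $H^0(\cF)$ is nonzero, so it contains $T$. Finally $k_1(P)=0$ because $H^1(S)=H^1(A)$.
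\end{proof}

\begin{lemma}\label{exceptional}
A character $L$ is exceptional if and only if $k_L(P)>0$. A surface birational to a product-quotient has no exceptional character.
\end{lemma}

\begin{proof}
The number $h^1(S,L)$ is the sum of $h^{-1}(A,\IC(\UU)\otimes L)$ over the summands of $\alpha_*\CC$. The only rank one connection on $A$ among them is the trivial one, since $\pi_1(S)$ surjects onto $\pi_1(A)$. Every other negligible summand contributes a positive constant on a translated two-dimensional subtorus, and zero elsewhere. This proves the first claim.

Let $S$ be birational to $(C_1\times C_2)/G$. The curves $E_i=C_i/G$ are elliptic, and there is an isogeny $\phi\colon A\to E_1\times E_2$. The module $\phi_*P$ is clean, because its transform is an \'etale pullback of $\FM(P)$. Its local system becomes trivial on $C_1\times C_2$. So it is a sum of products $M_1\boxtimes M_2$, where $M_i$ is simple on $E_i$ and $\chi(M_i)>0$. Every twist of such an $M_i$ has cohomology only in degree $0$. Hence all $k_L(P)$ vanish.
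\end{proof}

\begin{definition}
Let $q$ be the quadratic form that $\VV$ inherits from the permutation representation. We call $S$ \emph{symmetric} if, for some choice of origin in $A$, there is an isometry $\sigma\colon(-1)^*\VV\to\VV$ with $\sigma\circ(-1)^*\sigma=1$.
\end{definition}

\begin{proposition}\label{criterion}
If $S$ satisfies \textup{(a)} or \textup{(b)}, then $S$ is symmetric.
\end{proposition}

\begin{proof}
In case (a), choose the origin so that the involution covers $-1$. It acts isometrically on $\alpha_*\CC$, and it preserves $\VV$ by uniqueness.

In case (b), all twists of $\cF$ have cohomology only in degree $0$. So the transform $\hat\cF$ is a line bundle. Its inverse transform is a sheaf of positive rank, so $\hat\cF^{-1}$ is ample and $\cF$ is locally free. Choose the origin of $A$ so that $\hat\cF$ is symmetric. Then $-1$ lifts to an involution $\sigma$ of $\cF$. Generically $\cF=\VV\otimes\cO$, and we must show that $\sigma$ preserves $q$ and the connection $\nabla$.

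The direct image of $\cF\boxtimes\cF$ under addition has transform $\hat\cF^{\otimes2}$. It is therefore a simple vector bundle, and its formation commutes with base change. The exchange of factors $\tau$ acts on it by a scalar. This scalar is $1$, as one sees on $H^0(\cF)^{\otimes2}$. Conjugating by $1\times\sigma$, we find that $(\sigma\times\sigma)\tau$ acts trivially on the direct image of $\cF\boxtimes\cF$ under $(x,y)\mapsto x-y$. By base change it acts trivially on $H^0(\Delta_1,\cF\boxtimes\cF)$, where $\Delta_1$ is the first-order neighbourhood of the diagonal.

Let $(e_i)$ be a local flat orthonormal frame of $\VV$. Then $\kappa=\sum e_i\boxtimes e_i$ is a well-defined rational section of $\cF\boxtimes\cF$ on $\Delta_1$. We claim that it is regular. Pair it with $u\boxtimes v$, for local sections $u,v$ of $\cF^\vee=(\tilde\alpha_*\cO\otimes W)^G$. The result is given by the function $q(u,v)$ and the $1$-form $q(u,\nabla v)$. Both are holomorphic on $\tilde S$ and $G$-invariant, so by taking traces they are holomorphic on $A$. This proves the claim.

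The section $\kappa$ is fixed by $\tau$, and hence by $\sigma\times\sigma$. Since $\kappa$ determines $q$ and $\nabla$, we are done.
\end{proof}

\begin{remark}\label{mixed}
The two families of mixed surfaces $(C\times C)/G$ in \cite[Table~3]{CP} satisfy~(a). There $C$ is a cyclic \'etale cover of a curve of genus $2$, of degree $2$ or $3$. The hyperelliptic involution lifts to $C$, and its diagonal action normalises $G$.
\end{remark}

\pa{}
For a holonomic module $M$, write the Chern--Schwartz--MacPherson class of its stalkwise Euler characteristic as
\[
 c_*(M)=\chi(M)[\mathrm{pt}]+\beta(M)+r(M)[A],\qquad \beta(M)\in H_2(A,\QQ).
\]
The integer $r(M)$ is the generic rank of $M$.

\begin{lemma}\label{identity}
If $S$ is symmetric, then
\begin{equation}\label{eq-id}
 8\,r(P)=\beta(P)^2-\sum_L k_L(P)\bigl(k_L(P)+2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $m_j$ be the number of eigenvalues $\ne1$ of the monodromy of $\VV$ around a branch curve $B_j$. Then $\beta(P)=-\sum m_jB_j$. In codimension one, $\cF^\vee$ is the Deligne extension with residues in $[0,1)$. The eigenvalues are stable under inversion, so the residue along $B_j$ has trace $m_j/2$. Hence $\beta(P)=-2c_1(\cF)$.

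Put $b_L=h^1(\cF\otimes L)$. For unitary $L$ the Hodge decomposition gives $k_L(P)=b_L+b_{L^{-1}}$, which equals $2b_L$ by symmetry. For other $L$ we have $k_L(P)=0$.

By the proof of Proposition~\ref{unique}, the derived dual of $\hat\cF$ has the form $\mathcal L\otimes I_Z$, with $\mathcal L$ a line bundle and $Z$ finite. The linearity theorem of Green and Lazarsfeld \cite{GL} passes to direct summands \cite{PS}. It shows that near $L$ the ideal $I_Z$ is presented by a $(b_L+1)\times b_L$ matrix of linear forms. By Hilbert--Burch it is minimally generated by $b_L+1$ forms of degree $b_L$ in two variables, so it equals $\mathfrak m^{b_L}$. The transform exchanges rank and Euler characteristic, and preserves $c_1^2$. Therefore $r(P)=\frac12c_1(\cF)^2-\sum_L\binom{b_L+1}{2}$, which is \eqref{eq-id}.
\end{proof}

\section{A Kuga--Satake construction over the Albanese surface}\label{sec-ks}

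In this section $S$ is symmetric. We put $P'=[2]_*P$, so that $H^0(A,P')=H$. The isometry $\sigma$ acts on $H$ as an involution that preserves the intersection form $(\,,)$.

\begin{theorem}\label{ks}
There are a smooth projective curve $C$, possibly disconnected, a finite morphism $f\colon C\to A$, and a direct summand $Q$ of $f_*\CC_C[1]$ with $H^0(A,Q)\ne0$, such that:
\begin{enumerate}
\item $P'$ is a direct summand of $Q*Q$;
\item some morphism $P'*Q\to Q$ induces a map $c\colon H\to\End H^0(A,Q)$ with $c(v)^2=(v,\sigma v)$.
\end{enumerate}
\end{theorem}

The proof takes five steps and occupies the rest of this section.

\pa{The orthogonal bundle.}\label{orth}
Put $V=H^0(A,\Omega^1)$. Let $\PP\to\hat A$ be the $\PP^2$-bundle that compactifies $\An$, with boundary $D=\hat A\times\PP(V)$. The universal connection on the Poincar\'e bundle $\wp$ has a simple pole along $D$, with polar part $\xi$ at the point $(L,[\xi])$.

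Take $\tilde S$, $G$ and $W$ as in \S\ref{hodge} for $\VV$. Thanks to $\sigma$, we may assume that a group containing $G$ with index $2$ acts on $\tilde S$ and on $(W,q)$, covering $\pm1$ on $A$. Let $R^i$ be the direct images on $\PP$ of the relative de Rham complex
\[
 \wp\longrightarrow\wp\otimes\Omega^1_{\tilde S}(D)\longrightarrow\wp\otimes\Omega^2_{\tilde S}(2D).
\]
Its fibre at $L\in\An$ computes $H^*(\tilde S,L)$. Its fibre at a point of $D$ computes the Dolbeault cohomology of a Higgs line bundle with nonzero field. By \cite[Lemma~2.2]{Si} this is, equivariantly, the cohomology of a non-unitary character.

The points with $k_L(P)\ne0$ are torsion, hence unitary. So outside this finite subset of $\An$ the $W$-part of the cohomology of each fibre lies in degree $2$, and
\[
 \bar\cE=(R^2\otimes W)^G(-D)
\]
is a vector bundle whose formation commutes with base change. Serre duality and $q$ give a perfect pairing $\bar\cE\otimes(-1)^*\bar\cE\to\cO$. Composing with $\sigma$ gives a nondegenerate form on $\bar\cE$. This form is symmetric, because $\sigma$ is an isometric involution.

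We have $H^1(\PP,\ZZ/2)=H^1(\hat A,\ZZ/2)$ and $H^2(\PP,\ZZ/2)=H^2(\hat A,\ZZ/2)\oplus\ZZ/2\cdot[D]$. Removing finitely many points changes neither group. From now on we replace $\tilde\alpha$ by $2\tilde\alpha$. This pulls $\bar\cE$ back along $L\mapsto L^2$, which kills the classes that come from $\hat A$. So now $w_1(\bar\cE)=0$ and $w_2(\bar\cE)=e[D]$ with $e\in\{0,1\}$.

On $\An$ we now have $\bar\cE=\cE(M_0)$, where $M_0$ is the sum of $P'$ and some skyscrapers. Both sides of \eqref{eq-id} are multiplied by $16$ under $[2]_*$, and skyscrapers contribute to neither. So \eqref{eq-id} holds for $M_0$. Also $k_1(M_0)=0$.

\pa{The spinor bundle.}\label{spinor}
Let $n$ be the rank of $\bar\cE$. The group $\mathrm{GSpin}_n$ is a central extension of $\mathrm{SO}_n\times\mathbb G_m$ by $\mu_2$. The obstruction to lifting the pair $(\bar\cE,\cO(eD))$ is $w_2(\bar\cE)+e[D]=0$. Choose a lift, and let $\bar\cB$ be the bundle attached to the full spin representation. Then $\bar\cB\otimes\bar\cB$ is a sum of bundles $\bigwedge^j\bar\cE\otimes\cO(eD)$. Over $\An$ the structure group reduces to $\Spin_n$. So the restriction $\cB$ of $\bar\cB$ is self-dual, and there is a Clifford multiplication $\cE(M_0)\otimes\cB\to\cB$.

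We claim that the relative inverse Fourier--Mukai transform of $\bar\cB|_D$ has support of dimension at most $1$ in $A\times\PP(V)$.

Fix $0\ne\xi\in V$, and let $A_\xi\subsetneq A$ be the largest abelian subvariety on which $\xi$ vanishes. It is zero for all but countably many $[\xi]$. The zero locus of $\xi$ on $\tilde S$ has finite image $\Sigma$ in $A/A_\xi$. On $\hat A\times\{[\xi]\}$, the bundle $\bar\cE$ is a summand of the transform of the Koszul complex $(\Omega^\bullet_{\tilde S}\otimes W,\xi\wedge)$, which is exact off that zero locus.

Let $\Xi$ be any coset of the dual of $A/A_\xi$ in $\hat A\times\{[\xi]\}$. It follows that $\bar\cE|_\Xi$ is an iterated extension of degree zero line bundles indexed by points of $\Sigma$. Moreover $\cO(D)|_\Xi$ is trivial. Thus $\bar\cB^{\otimes2}|_\Xi$ is numerically flat, and hence so is $\bar\cB|_\Xi$. By \cite[Theorem~1.18]{DPS}, $\bar\cB|_\Xi$ is an iterated extension of degree zero line bundles. Their squares occur in $\bar\cB^{\otimes2}|_\Xi$, so they lie in a finite set that does not depend on $\Xi$.

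Hence, if the image of $a\in A$ in $A/A_\xi$ avoids a finite set, then $\bar\cB\otimes\wp_a^{-1}$ is acyclic on every coset, and so on $\hat A\times\{[\xi]\}$. The support therefore has fibres of dimension at most $1$ over $\PP(V)$, and its very general fibre is finite. This proves the claim.

\pa{Holonomicity.}
Extend $\bar\cB$ to a coherent sheaf on $\PP$, and put $N=\FM^{-1}(\bar\cB|_{\An})$. Let $p$ denote projection to $A$. Up to a shift of indices, the cohomology modules of $N$ are
\[
 \varinjlim_k\,R^ip_*\bigl(\wp^{-1}\otimes\bar\cB(kD)\bigr).
\]
Filter each of them by the images of the terms with $k\ge0$. An invariant vector field raises $k$ by one, and on the polar part it acts as the corresponding linear form on $\PP(V)$. So in positive degrees the associated graded module is a subquotient of
\[
 \bigoplus_{k>0}R^ip_*\bigl(\wp^{-1}\otimes\bar\cB|_D\otimes\cO_{\PP(V)}(k)\bigr).
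\]
This is a finitely generated $\cO_A\otimes\Sym V^\vee$-module. By \S\ref{spinor} its support in $T^*A=A\times V$ has dimension at most $2$. Hence the filtrations are good and $N$ is holonomic.

Since $\FM(N)$ lies in degree $0$, only $\cH^0N$ survives in the Tannakian category of \S\ref{facts}. The complex $N*N$ and a sum of exterior convolution powers of $M_0$ have isomorphic transforms off a finite set. So the tensor square of $\cH^0N$ is semisimple in that category. The unipotent radical of the Tannaka group then acts trivially on the tensor square, and hence on $\cH^0N$ itself.

Thus $N$ is isomorphic to a clean module $Q$ modulo negligible objects. The bundles $\cE(Q)$ and $\cB$ agree outside codimension $2$, and so $\cE(Q)\cong\cB$ by Hartogs' theorem.

\pa{The support.}\label{support}
We show that $r(Q)=0$ and $k_1(Q)=0$. Let $\mathcal R$ be the graded ring with
\[
 \mathcal R_0=\QQ,\qquad \mathcal R_2=H_2(A,\QQ)\oplus\bigoplus_{L\in\An}\QQ,\qquad \mathcal R_4=\QQ,
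\]
and with product $(\beta,k)(\beta',k')=\beta\cdot\beta'-\sum_L k_Lk'_L$ on $\mathcal R_2$. For clean $M$ put
\[
 \gamma(M)=\Bigl(\chi,\ (\beta,k),\ r+\tfrac1{12}\textstyle\sum_Lk_L\Bigr)\in\mathcal R .
\]
By Lemma~\ref{bundles}, the bundle attached to any representation of $\Spin_n$ is $\cE(M)$ for a unique clean $M$. So $\gamma$ defines an additive map $R(\Spin_n)\to\mathcal R$ on the representation ring.

\emph{The map $\gamma$ is multiplicative.} The class $c_*$ commutes with proper direct images and with exterior products \cite{Kw}, so it turns convolution into the Pontryagin product. A rank one connection has $c_*=[A]$, and its only twist with cohomology has $h^{-1}=4$. For clean $M$ we have $h^0(A,M\otimes L)=\chi+2k_L$. By Lemma~\ref{bundles} and the K\"unneth formula, the invariants of $M_{12}$ are therefore
\[
 \beta=\chi_1\beta_2+\chi_2\beta_1,\quad k=\chi_1k_2+\chi_2k_1,\quad
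 r=\chi_1r_2+\chi_2r_1+\beta_1\beta_2-\textstyle\sum_L k_{1,L}k_{2,L},
\]
where the indices $1,2$ refer to $M_1,M_2$. This is the assertion.

\emph{The map $\gamma$ turns the Adams operation $\psi^2=\Sym^2-\bigwedge^2$ into multiplication by $2^j$ on $\mathcal R_j$.} Apply the Lefschetz formula to the exchange of factors on the fibres of addition. It shows that $\Sym^2M-\bigwedge^2M$, formed for convolution, has the same stalkwise Euler characteristic as $[2]_*M$. Its class $c_*$ is thus $(\chi,4\beta,16r)$. By the sign rule, $L^{-1}$ occurs in it with multiplicity $\binom{k_L}2-\binom{k_L+1}2=-k_L$, and its twists have $h^{-1}=0$. So its clean part has invariants $\chi$, $4\beta$, $4k$ and $16r+\sum k_L$. The assertion follows, since $1+\frac4{12}=\frac{16}{12}$.

Now $\gamma$ kills the cube of the augmentation ideal, so it extends to the completion of $R(\Spin_n)\otimes\QQ$. The Chern character identifies this completion with the Weyl-invariant power series in the Chern roots $x_i$, and $\psi^2$ acts by $2^j$ in degree $j$. Hence $\gamma$ preserves degrees.

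The standard representation has $\ch_2=\sum x_i^2$ and $\ch_4=\frac1{12}\sum x_i^4$. The spin representation, of dimension $s$, has
\[
 \ch=s\prod_i\cosh\frac{x_i}2=s\Bigl(1+\frac18\sum x_i^2+\frac1{128}\Bigl(\sum x_i^2\Bigr)^2-\frac1{192}\sum x_i^4+\cdots\Bigr).
\]
If $\gamma(M_0)=(n,w,z)$, we conclude that $\gamma(Q)=s\,(1,\ w/8,\ w^2/128-z/16)$. In particular $k_L(Q)=s\,k_L(M_0)/8$, so $k_1(Q)=0$. In terms of the invariants of $M_0$, the last component gives
\[
 \frac{128}{s}\,r(Q)=w^2-8z-\frac43\sum_Lk_L=\beta^2-\sum_Lk_L(k_L+2)-8r.
\]
This vanishes by \eqref{eq-id}. So $Q$ is supported in dimension at most $1$.

\pa{The monodromy.}
Clifford multiplication gives a map $\cE(P')\otimes\cB\to\cB$ and an injection $\cE(P')\to\cB\otimes\cB$. By Lemma~\ref{bundles} these come from a morphism $P'*Q\to Q$ and a split injection $P'\to Q*Q$. As $k_1(P')=k_1(Q)=0$, the fibres of the two bundles at the trivial connection are $H$ and $H^0(A,Q)$. This gives points 1 and~2 of Theorem~\ref{ks}.

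Let $Q_1$ be a simple summand of $Q$. Non-isotropic vectors of $\cE(P')$ act invertibly on $\cB$, so the projection $P'\to Q_1*Q_2$ is nonzero for some simple summand $Q_2$. All summands of $P'$ have full support. Hence $Q_1$ and $Q_2$ are the minimal extensions of irreducible connections $\LL_1,\LL_2$ on two curves, and the addition map $\mu$ on the product of these curves is generically finite.

By adjunction we get, on a dense open set, a nonzero map from $\mu^*P'$ to the irreducible connection $\LL_1\boxtimes\LL_2$. So $\LL_1\boxtimes\LL_2$ is regular with finite monodromy, and then so is $\LL_1$. Take for $C$ a disjoint union of covers that trivialise these connections. This completes the proof of Theorem~\ref{ks}.\qed

\section{Algebraic K3 partners}\label{sec-alg}

We now answer question~B for symmetric surfaces. Together with \S\ref{families}, Lemma~\ref{exceptional} and Proposition~\ref{criterion}, this proves point~1 of Theorem~\ref{main}.

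\begin{theorem}\label{chow}
If $S$ is symmetric, then the Chow motive $h^2(S)^\tra$ is a direct summand of the motive of a disjoint union of products of two curves. Hence $h(S)$ is of abelian type.
\end{theorem}

\begin{proof}
We first find such a union $Y$ and a generically finite map $\mu\colon Y\to A$ such that $(2\alpha)_*\QQ$ is generically a summand of $\mu_*\QQ$. We may treat each summand of $\alpha_*\CC$ separately. For $\VV$, use Theorem~\ref{ks} and the components of $C\times C$ that dominate $A$. The trivial summand occurs for any $Y$. Any other summand is a twisted pullback from an elliptic curve. It becomes an exterior product on a product of elliptic curves isogenous to $A$, and so it becomes trivial on a product of curves.

Maps of permutation representations of the Galois group of $\CC(A)$ are given by correspondences over the generic point. Taking closures, we get cycles $\Gamma$ on $S\times_AY$ and $\Gamma'$ on $Y\times_AS$ such that $\Gamma'\circ\Gamma-\Delta_S$ is supported over a curve in $A$. Such a cycle dominates neither factor, so it acts as zero on $h^2(S)^\tra$ \cite[Theorem~7.4.3]{KMP}. The remaining summands of $h(S)$ are of abelian type for every surface.
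\end{proof}

\pa{}\label{corr}
Let $f_i\colon Y_i\to A$ be morphisms from smooth projective varieties of dimension $d_i$. By \cite[\S8.6]{CG},
\[
 \Hom\bigl(Rf_{1*}\CC[d_1],Rf_{2*}\CC[d_2]\bigr)=H_{d_1+d_2}(Y_1\times_AY_2,\CC),
\]
and such a morphism acts on cohomology as the corresponding correspondence. Suppose that $2\dim(Y_1\times_AY_2)\le d_1+d_2$. Then every morphism acts as a $\CC$-linear combination of algebraic cycles.

\begin{definition}
Let $Y$ be a surface and $T'\subset H^2(Y,\QQ)$ a Hodge substructure with $h^{2,0}=1$. An \emph{algebraic Clifford action} of $T'$ is an abelian variety $J\ne0$ with a map $c\colon T'(1)\to\End H^1(J,\QQ)$, induced by an algebraic cycle on $Y\times J\times J$, such that $c(v)^2=(v,v)$.
\end{definition}

\begin{proposition}\label{cliffS}
If $S$ is symmetric, then $T$ has an algebraic Clifford action.
\end{proposition}

\begin{proof}
Take $C$, $Q$ and $c$ from Theorem~\ref{ks}. The dimension bound of \S\ref{corr} holds for the pairs $(S,S)$, $(C,C)$ and $(S\times C,C)$. In the last case the fibre product is finite over a nowhere dense closed subset of $S\times C$. So the involution $\sigma$ of $H$, the projector $\epsilon$ of $H^1(C,\CC)$ onto $H^0(A,Q)$, and the map $c$ are all $\CC$-linear combinations of algebraic cycles.

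Let $\phi$ act as $1$ on the $\sigma$-invariant part of $H$, and as $\sqrt{-1}$ on the anti-invariant part. Replace $c$ by $c\circ\phi$. Then for $v\in T$ we have
\[
 \epsilon^2=\epsilon,\qquad\tr\epsilon=s,\qquad c(v)=\epsilon\,c(v)\,\epsilon,\qquad c(v)^2=(v,v)\,\epsilon .
\]
These are polynomial equations over $\QQ$ on a finite-dimensional space of pairs of algebraic classes. They have a complex solution, so they have a solution over a number field $F$. Take for $J$ the image of $\epsilon$ on $\mathrm{Jac}(C)\otimes F$, up to isogeny.
\end{proof}

\begin{proposition}\label{cliffX}
For every $S$ and every K3 partner $X$, the Hodge structure $H^2(X,\QQ)^\tra$ has an algebraic Clifford action on which its Clifford algebra acts faithfully.
\end{proposition}

\begin{proof}
Let $U$ be the hyperbolic plane. Floccari \cite{Fl} proved that the Kuga--Satake correspondence of $X$ is algebraic if $H^2(X,\QQ)^\tra$ embeds isometrically in $U^3\oplus\langle-m\rangle$ over $\QQ$ for some $m>0$. We check this for $T$.

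Noether's formula gives $b_2(S)=18-K_S^2$. Over $\QQ$, an indefinite unimodular lattice is a sum of forms $\langle\pm1\rangle$, and $\alpha^*H^2(A,\QQ)\cong U^3$. By Witt cancellation,
\[
 H^2_\new\cong\langle1\rangle^2\oplus\langle-1\rangle^{10-K_S^2}.
\]
For $K_S^2\ge6$ we can thus take $m=1$. In the two remaining cases we find divisor classes in $H^2_\new$ on the general member, and these specialise to all members.

If $K_S^2=5$, then $\alpha$ contracts a $(-3)$-curve \cite{PP3}. Its orthogonal complement is $U^2\oplus\langle-2,-6\rangle$, so we take $m=2$.

If $K_S^2=4$, choose the linearisation of $-1$ on $\cO(\Theta)$ that is trivial over exactly six points of $A[2]$. It defines an involution of $S$ with $12$ fixed points. The resolved quotient has $q=0$, $p_g=1$ and $K^2=2$, so its $H^2$ is $U^3\oplus\langle-1\rangle^{14}$. Cancel $U^3$ and the twelve $(-2)$-curves, using $\langle-2,-2\rangle\cong\langle-1,-1\rangle$. We find that the invariant part of $H^2_\new$ is $\langle-1,-1\rangle$, and it is algebraic. So $T\subset U^2\oplus\langle-1,-1\rangle$, and we take $m=1$.

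The Kuga--Satake correspondence sends $v$ to the endomorphism $\mu(v)\colon x\mapsto vxv_0$ of the even Clifford algebra, where $v_0$ is a fixed non-isotropic vector. On the square of the Kuga--Satake variety put
\[
 c(v)(x,y)=\bigl(\mu(v)y/(v_0,v_0),\ \mu(v)x\bigr).
\]
This is algebraic, and it is isomorphic to the regular representation of the full Clifford algebra.
\end{proof}

\begin{theorem}\label{algebraic}
If $S$ is symmetric and $(X,\iota)$ is a K3 partner, then $\iota$ is algebraic.
\end{theorem}

\begin{proof}
Let $(J,c)$ and $(J_X,c_X)$ be given by Propositions \ref{cliffS} and~\ref{cliffX}. Through $\iota$, both $H^1(J)$ and $H^1(J_X)$ are modules over the Clifford algebra of $T$.

Let $\omega$ span $T^{2,0}$. The operators $c(\omega)$ and $c(\bar\omega)$ have image in $H^{1,0}$ and $H^{0,1}$ respectively, and their anticommutator is a nonzero scalar. So $H^{1,0}(J)$ is the image of $c(\omega)$, and likewise for $J_X$. Hence every rational Clifford-linear map between these modules is a morphism of Hodge structures of weight one. It is therefore algebraic.

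The Clifford algebra is semisimple and $H^1(J_X)$ is faithful. So there are Clifford-linear maps $g\colon H^1(J)\to H^1(J_X^l)$ and $g'\colon H^1(J_X^l)\to H^1(J)$ with $g'g=1$. The map $c'(w)=g'c_X(w)g$ is algebraic, and $c'(\iota v)=c(v)$. Consequently the pairing
\[
 (v,w)\longmapsto\tr\bigl(c(v)c'(w)\bigr)=2\dim J\cdot(\iota v,w)
\]
is given by a cycle on $S\times X$. This says that $\iota$ is algebraic.
\end{proof}

\section{Motivated K3 partners}\label{sec-mot}

We turn to question~C, and work with Andr\'e's motives \cite{An}. The motive of a K3 surface is abelian, and Hodge classes on abelian motives are motivated. So $\iota$ is motivated if and only if the motive $H^2(S)$ is abelian. By \cite[Theorem~5.17]{CP}, this property is constant on connected components of the moduli space.

\begin{theorem}\label{moving}
Let $\cS\to B$ be a smooth projective family of surfaces as above, over a smooth connected base. If the period map of $H^2_\new$ is not constant, then the motives $H^2(S_b)$ are abelian.
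\end{theorem}

\begin{proof}
Let $\cT$ be the subvariation of $H^2_\new$ whose very general fibre is $T$. It is an irreducible variation. By \cite[Proposition~3.10]{CP}, after passing to an \'etale open of $B$ there are a family of K3 surfaces $X_b$ and an embedding of variations $\iota_b\colon\cT_b\to H^2(X_b,\QQ)$. As the period map is not constant, some fibre $\cT_b$ contains a Hodge class $v\ne0$ \cite{Og}.

The annihilator of $v$ in $\End(\cT_b)^{\pi_1(B)}$ is a Hodge substructure. By the theorem of the fixed part, its common kernel is a subvariation of $\cT$. This subvariation contains $v$, so the annihilator is zero. Since the monodromy is semisimple, $v$ generates $\cT_b$ under $\pi_1(B)$. Hence evaluation at $v$ is injective on
\[
 I=\Hom\bigl(\cT_b,H^2(X_b)\bigr)^{\pi_1(B)}.
\]

The space $\cT_b$ is a submotive of $H^2(S_b)$, being orthogonal to $H^2(A_b)$ and to some divisor classes. The monodromy invariants in $H^4(S_b\times X_b)$ are the image of the cohomology of a smooth compactification of the total space. So $I$ is a motive. Evaluation at $v$ is a morphism of motives, because $v$ is a divisor class. It sends $\iota_b$ to the divisor class $\iota_b(v)$. Therefore $\iota_b$ is motivated and $H^2(S_b)$ is abelian. The same then holds for all fibres.
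\end{proof}

We give two criteria for the period to move. In both, $\omega$ spans $T^{2,0}$.

\begin{proposition}\label{stream}
Consider an irreducible family whose Albanese surfaces dominate a moduli space of polarised abelian surfaces. Assume that on the general member $d\alpha$ has rank at least $1$ everywhere. Then the period map of $H^2_\new$ is not constant.
\end{proposition}

\begin{proof}
Suppose that it is constant. Let $S$ be a general member, put $\Gamma=\mathrm{div}(\omega)$, and let $\omega_A$ span $\bigwedge^2V\subset H^0(K_S)$. For $\xi\in V$, the product with $\xi$ maps the first of the following sequences to the second:
\[
 0\to T_S\xrightarrow{\ \omega\ }\Omega^1_S\to\Omega^1_S|_\Gamma\to0,\qquad
 0\to\cO_S\xrightarrow{\ \omega\ }K_S\to K_S|_\Gamma\to0 .
\]
Write $\partial$ for both boundary maps. On $H^0(K_S|_\Gamma)$, the kernel of $\partial$ is spanned by $\omega_A$.

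The polarisation identifies $H^1(\cO_S)$ with $V^\vee$, and the deformations of $A$ with $\Sym^2V^\vee$. Let $(\xi,\xi')$ be a basis of $V$, and let $\eta\in V^\vee$ satisfy $\eta(\xi)=0$ and $\eta(\xi')=1$. Some Kodaira--Spencer class $\kappa$ of the family induces $\eta^2$. Since $\kappa\omega=0$, we have $\kappa=\partial u$ with $u\in H^0(\Omega^1_S|_\Gamma)$. Then $\partial(\xi\wedge u)=0$ and $\partial(\xi'\wedge u)=\eta$. After subtracting a multiple of $\xi'$ from $u$, we may assume that $\xi\wedge u=0$.

Fix $x\in\Gamma$. A general $\xi$ does not vanish at $x$. For such $\xi$, the section $u$ is a multiple of $\xi$ near $x$, so $\xi'\wedge u$ lies in $\omega_A\cO_\Gamma$ near $x$. As $\xi$ varies, the classes $\eta$ span $H^1(\cO_S)$. It follows that $H^0(K_S|_\Gamma)$ has dimension $3$, and that all its elements lie in the subsheaf $\omega_A\cO_\Gamma$.

This subsheaf is isomorphic to $\cO_{\Gamma'}$, where $\Gamma'$ is $\Gamma$ minus the fixed part of the pencil $|K_S|$. So $h^0(\cO_{\Gamma'})=3$. If $\Gamma'^2>0$, then $\Gamma'$ is nef and big, which gives $h^0(\cO_{\Gamma'})=1$. If $\Gamma'^2=0$, then $\Gamma'$ is the pullback of a divisor $\delta$ with $h^0(\delta)=2$ under a fibration onto a curve. That curve has genus at most $1$, since $q=2$ and $\alpha$ is onto. So $h^0(\cO_{\Gamma'})=\deg\delta\le2$. Both cases give a contradiction.
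\end{proof}

\begin{proposition}\label{fibred}
Let $\cS\to\Delta$ be a family over a disc with varying moduli, and let $f\colon\cS\to E$ be a map to a fixed elliptic curve. Assume that each $f_t\colon S_t\to E$ is a non-isotrivial fibration, and that no singular fibre is a semistable curve of compact type. Then the period map of $H^2_\new$ is not constant.
\end{proposition}

\begin{proof}
First fix $t$. Decompose $R^1f_{t*}\CC$ orthogonally into its constant part, which comes from $A$, and irreducible complex variations $\WW_i$. Accordingly $f_{t*}\omega_{S_t}=\cO\oplus\bigoplus\cH_i$, where $\cH_i$ is the canonical extension of $\WW_i^{1,0}$. By Fujita's theorem (see \cite{CD}) we have $\deg\cH_i\ge0$. Equality holds only if $\cH_i=0$, or if $\WW_i$ is unitary with trivial local monodromy.

The total degree is $\chi(\cO_{S_t})=1$. So exactly one summand, say $\cH_1$, has positive degree, and its section is $\omega$. Every singular fibre has nontrivial local monodromy, since otherwise it would be semistable of compact type \cite{DM}. This monodromy is nontrivial on some $\WW_i$. After complex conjugation we may assume that $\cH_i\ne0$, and then $i=1$. Thus $\WW_1$ is ramified at every critical value.

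Now suppose that the period is constant, and choose $\omega_t$ flat. Then $\omega_t$ lifts to a holomorphic $2$-form $\Omega$ on $\cS$, and every such lift is closed. Let $y$ be a flat coordinate on $E$, and complete $f^*dy$ by $\xi'$ to a basis of relative $1$-forms. We can write
\[
 \Omega\wedge f^*dy=dt\wedge\bigl(a(t)\,\omega_t+b(t)\,\xi'\wedge f^*dy\bigr).
\]
Subtract $b\,dt\wedge\xi'$ from $\Omega$, and $\int a\,dt$ from $f$. Then $\Omega\wedge f^*dy=0$.

Integrate $\Omega$ over $1$-cycles in the smooth fibres of $\cS\to\Delta\times E$. This gives closed $1$-forms $\varphi\,dy$, so the periods $\varphi$ are locally independent of $t$. They span a local system dual to $\WW_1$. If a critical value moved with $t$, we could circle it inside a slice $y=\mathrm{const}$. The local monodromy of $\WW_1$ there would then be trivial, a contradiction.

So the critical values are constant. By Arakelov's theorem \cite{Ar}, only finitely many non-isotrivial fibrations of a given genus $\ge2$ have these critical values. This contradicts the variation of moduli.
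\end{proof}

\begin{corollary}\label{questionC}
If $K_S^2\le6$, or if $S$ is one of Rito's surfaces, then $\iota$ is motivated.
\end{corollary}

\begin{proof}
For $K_S^2\le6$, the only families in \S\ref{families} not yet covered by Theorem~\ref{algebraic} have $K_S^2=6$ and $\deg\alpha\in\{2,3\}$. Each is constructed over a general polarised abelian surface \cite{PP2,AC}. We check that $d\alpha$ is nowhere zero on the general member.

If $\deg\alpha=2$, then $S$ is a double cover of the blow-up of $A$ at a point, branched along a smooth curve transversal to the exceptional curve. So the image of the differential of the cover is never contained in the kernel of the differential of the blow-down. If $\deg\alpha=3$, then an \'etale cover of $S$ is a smooth divisor in the product of an elliptic curve and an abelian surface, and $\alpha$ is induced by the second projection. The differential of that projection has a one-dimensional kernel. In both cases Proposition~\ref{stream} and Theorem~\ref{moving} apply.

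Rito's surfaces form three families of dimension $2$, described in \cite[\S2]{PPi}. There $\deg\alpha=2$, and $A$ has an elliptic fibration $A\to E$. The branch curve is the sum of one fibre and a curve of degree $4$ over $E$, and its only singular point lies on that fibre. Consider the induced fibration $S\to E$. One fibre is non-reduced. Every other fibre is a double cover of an elliptic curve branched over a divisor of degree $4$. If such a curve is nodal and singular, then it is irreducible or has two components meeting twice. So no singular fibre is of compact type.

If the fibration is isotrivial for some member, then that member satisfies (b) by Lemma~\ref{exceptional}, and we are done. Otherwise choose a curve in the two-dimensional family along which $E$ is constant, and apply Proposition~\ref{fibred} and Theorem~\ref{moving}.
\end{proof}

This proves point~2 of Theorem~\ref{main}. In view of Remark~\ref{mixed}, the next corollary gives point~3.

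\begin{corollary}
Suppose that $\iota$ is motivated, or that $S$ is one of the two rigid surfaces of \cite{PRR}. Then the Tate and Mumford--Tate conjectures hold for every model of $S$ over a finitely generated field $K\subset\CC$.
\end{corollary}

\begin{proof}
We may enlarge $K$. It suffices to show that $\iota\otimes\QQ_\ell$ commutes with an open subgroup of the Galois group. Indeed, the Mumford--Tate conjecture for $S$ then follows from Commelin's theorem for $A\times X$ \cite{Co}. The Tate conjecture follows from it and the Lefschetz $(1,1)$ theorem, as in \cite[Corollary~5.18]{CP}. If $\iota$ is motivated, the required equivariance is automatic.

Let $S$ be one of the rigid surfaces. Then $H^2_\new$ has rank $4$, and $\alpha$ contracts two curves, lying over the two quadruple points of the branch locus \cite{PRR}. So $H=T_\CC$ has rank $2$, and $F=\End(T)$ is an imaginary quadratic field.

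The clean part of $\bigwedge^2P$ has Euler characteristic $1$, so it is a skyscraper \cite{KW}. Apply \S\ref{corr} to $S\times S$ and a point. We find that the alternating form on $T$ is algebraic, so $F$ acts on $T$ by algebraic correspondences. It also acts on $H^2(X,\QQ)^\tra$ by algebraic correspondences, since the Hodge conjecture holds for $X\times X$ \cite{Fl}.

As $S$ is rigid and $X$ has Picard number $20$, we may take for $K$ a number field over which all these data are defined. The Galois group then acts on the two $\ell$-adic realisations by characters with values in $(F\otimes\QQ_\ell)^\times$. Since $\iota$ respects Hodge types, $F$ acts on the two $K$-lines of $2$-forms through the same embedding $F\to K$. So the quotient of the two characters has all Hodge--Tate weights zero.

By the theorem of Tate and Sen, this quotient has finite image on the inertia groups above $\ell$. It is unramified almost everywhere, so by class field theory it has finite order. Thus $\iota\otimes\QQ_\ell$ commutes with an open subgroup.
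\end{proof}

\end{document}
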